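\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hs}{h^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Defn}[1]{\textbf{#1}}

\title{Lattice Polytopes and the Linear Kneser Theorem}
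\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52B20; Secondary: 13H10, 05E40, 11P70}
\keywords{Lattice polytope, $h^*$-vector, spanning polytope, Kneser's theorem, balanced inequality}

\begin{document}

\begin{abstract}
Hofscheier, Katth\"an and Nill proved that a spanning lattice polytope of degree $s$ satisfies $\hs_1+\dots+\hs_i\le \hs_{j+1}+\dots+\hs_{j+i}$ for $i+j<s$. We replace the spanning hypothesis by a condition on three lattice points. In particular, every lattice polytope satisfies these inequalities below the degree of its associated spanning polytope, and every lattice polytope with an interior lattice point satisfies all of them. We prove the same inequalities for the boundary $\hs$-vector of an arbitrary lattice polytope, which strengthens a family of inequalities due to Stapledon. Finally, we determine all balanced inequalities for spanning polytopes of degree at most $6$, and we find a new one in each degree at least $7$. The proofs use Kneser's addition theorem for products of subspaces.
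\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ehrhart theory and main result}

Let $P\subseteq\RR^d$ be a lattice polytope of dimension $d\ge1$. Put $M=\ZZ^{d+1}$ and $C=\cone(\{1\}\times P)$, and write $C^\circ$ for the interior of $C$. The \Defn{height} $\hgt m$ of a point $m\in M$ is its first coordinate. The \Defn{$\hs$-polynomial} $\hs(t)=\hs_0+\dots+\hs_st^s$ is defined by
\[
  \sum_{m\in C\cap M}t^{\hgt m}=\frac{\hs(t)}{(1-t)^{d+1}} .
\]
Its coefficients are nonnegative integers, $\hs_0=1$, and $\hs(1)$ is the normalized volume $\Vol(P)$. Its degree $s$ is the \Defn{degree} of $P$, and the \Defn{codegree} $l=d+1-s$ is the least height of a lattice point in $C^\circ$. There are exactly $\hs_s$ lattice points of height $l$ in $C^\circ$. See \cite{BR} for these facts.

This paper concerns the inequalities
\begin{equation}\label{eq:main}
  \hs_1+\dots+\hs_i\le \hs_{j+1}+\dots+\hs_{j+i},
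\end{equation}
where $i,j\in\NN=\{0,1,2,\dots\}$. Stanley \cite[Proposition 3.4]{Sta91} proved them for $i+j<s$ when $P$ has the integer decomposition property (IDP). More is now known about IDP polytopes, see \cite{APP,Fer}. Here we are interested in what holds without that property.

Let $\tilde M\subseteq M$ be the sublattice generated by the lattice points of height one in $C$, and let $\tilde P$ be the polytope $P$ taken with respect to $\tilde M$. One calls $P$ \Defn{spanning} if $\tilde M=M$. Hofscheier, Katth\"an and Nill extended Stanley's result to this class.

\begin{thm}[{\cite[Theorem 1.4]{HKN}}]\label{thm:HKN}
If $P$ is spanning, then \eqref{eq:main} holds for $i+j<s$.
\end{thm}

For arbitrary $P$ they deduced the case $i=1$ in the range $i+j<\deg\tilde P$. That deduction rests on $\hs_1(P)=\hs_1(\tilde P)$. It does not extend to $i\ge2$, where the left side of \eqref{eq:main} can be much larger for $P$ than for $\tilde P$. For polytopes with an interior lattice point, the following cases are known.

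\begin{thm}[Hibi \cite{Hibi}, Stapledon \cite{Stap16}]\label{thm:HS}
Suppose that $P$ has an interior lattice point and $i+j<d$. Then \eqref{eq:main} holds if $i=1$, if $i+j=d-1$, or if $d\le7$.
\end{thm}

Our main result contains both theorems.

\begin{thm}\label{thm:main}
Let $P$ be any lattice polytope of dimension $d$, and let $i,j\in\NN$. Suppose that there are lattice points $m_1,m_2\in C$ and $m_3\in C^\circ$, of heights $i$, $j$ and $d-i-j$, with $m_1+m_2+m_3\in\tilde M$. Then \eqref{eq:main} holds. In particular, \eqref{eq:main} holds whenever $i+j<\deg\tilde P$.
\end{thm}

For the last assertion, note that $d-i-j$ is then at least the codegree of $\tilde P$, so all three points can be chosen in $\tilde M$. The bound $\deg\tilde P$ is sharp for every pair $i,j\ge1$.

\begin{ex}
Let $n=i+j$, and let $Q$ be a spanning polytope of degree $n$ with $\hs$-vector $(1,2,\dots,2,1)$, see Section~\ref{sec:circuits}. Let $P$ be the join of $Q$ with an empty simplex whose $\hs$-polynomial is $1+t^k$, where $k>n$. Then $\hs_P(t)=\hs_Q(t)(1+t^k)$ by \cite[Lemma 1.3]{HT}, and $\tilde P$ is an iterated pyramid over $Q$. Thus $i+j=\deg\tilde P<\deg P$, and the two sides of \eqref{eq:main} are $2i$ and $2i-1$.
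\end{ex}

\subsection{Applications and further results}

An interior lattice point of $P$ is also one of $\tilde P$, and it forces $\deg\tilde P=d$. So the restrictions in Theorem~\ref{thm:HS} can be dropped.

\begin{cor}\label{cor:interior}
If $P$ has an interior lattice point, for instance if $P$ is reflexive, then \eqref{eq:main} holds for all $i+j<d$.
\end{cor}

The method also gives inequalities with no hypothesis on $P$. Following Stapledon \cite{Stap09}, write
\begin{equation}\label{eq:ab}
  (1+t+\dots+t^{l-1})\,\hs(t)=a(t)+t^l\,b(t),
\end{equation}
where $a(t)$ and $b(t)$ have the coefficients
\[
 a_k=(\hs_0+\dots+\hs_k)-(\hs_d+\dots+\hs_{d+1-k}),\qquad
 b_k=(\hs_s+\dots+\hs_{s-k})-(\hs_0+\dots+\hs_k).
\]
By reciprocity, $a(t)/(1-t)^d$ counts the lattice points of $\partial C$ by height, so $a(t)$ is the \Defn{boundary $\hs$-polynomial}. It is unimodal if $\partial P$ has a regular unimodular triangulation \cite{Stap09,JS}, but not in general.

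\begin{thm}\label{thm:boundary}
For every lattice polytope of dimension $d$ and all $i+j<d$,
\[
  a_1+\dots+a_i\le a_{j+1}+\dots+a_{j+i}.
\]
The coefficients of $(1+t+\dots+t^{l-1})\hs(t)$ satisfy the same inequalities.
\end{thm}

The case $i=1$ follows from \cite{Stap09}. For larger $i$, the closest result is \cite[Theorem 1.5]{Stap16}, which was proved with the Kemperman--Scherk theorem for finite abelian groups. For $0\le r\le r'$ and $d\ge 2r'+r+7$, it gives
\[
 \Bigl(\sum_n\lambda_n-r\Bigr)a_1+a_2+\dots+a_{r+2}\le a_{r'+3}+\sum_{n=0}^{r+r'}\lambda_na_{r'+4+n}
\]
for certain weights $\lambda_n\ge0$ with $\lambda_0,\dots,\lambda_r\ge1$. Each of these is the case $(i,j)=(r+2,r'+2)$ of Theorem~\ref{thm:boundary} plus a nonnegative combination of the inequalities $a_1\le a_k$.

\begin{ex}
For $d=11$, Stapledon obtains $\frac43a_1+a_2\le a_5+a_6+\frac13a_7$, while Theorem~\ref{thm:boundary} gives $a_1+a_2\le a_5+a_6$. The vector $(1,1,2,1,4,1,2,4,1,2,1,1)$ satisfies \eqref{eq:main} for all $i+j<11$. It has $(a_1,\dots,a_7)=(1,2,1,4,1,1,4)$, which satisfies Stapledon's inequality and violates ours. So it is not the $\hs$-vector of an $11$-dimensional lattice polytope, spanning or not.
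\end{ex}

A linear inequality $\sum_k\lambda_k\hs_k\ge0$ is \Defn{balanced} if $\sum_k\lambda_k=0$. Stapledon classified such inequalities for polytopes of low dimension with an interior lattice point, and \cite[Section 1.4]{HKN} asks for results of this kind for spanning polytopes. We determine the degrees in which Theorem~\ref{thm:HKN} is complete, and we strengthen it in all others. Let $\delta_{ij}$ be the right side of \eqref{eq:main} minus the left side.

\begin{thm}\label{thm:balanced}
Consider the spanning lattice polytopes of degree $s\ge1$ and arbitrary dimension.
\begin{enumerate}
\item If $s\le6$, then every balanced inequality in $\hs_0,\dots,\hs_s$ that holds for all of them is a nonnegative combination of $\hs_0\le\hs_1$, $\hs_0\le\hs_s$, and \eqref{eq:main} for $i+j<s$.
\item If $s\ge7$, then there is a constant $c_s$ such that all of them satisfy
\begin{equation}\label{eq:new}
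  \hs_2-\hs_1\le c_s\Bigl(\hs_s-\hs_0+\sum_{i,j\ge2,\ i+j<s}\delta_{ij}\Bigr).
\end{equation}
This balanced inequality does not follow from those listed in \textup{(1)}.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

The proof of Theorem~\ref{thm:HKN} shows that a generic zero-dimensional linear section of the toric variety of $P$ is in uniform position. This can fail when $P$ is not spanning. We work instead in the finite field extension given by a generic Noether normalization of the Ehrhart ring. The sums $\hs_0+\dots+\hs_k$ are dimensions of subspaces of this extension. By the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}, a product of two subspaces is large unless it is stable under an intermediate field other than the base field. Vemulapalli \cite{Vem} used this principle, extending unpublished work of Bhargava and Lenstra, to bound successive minima of orders and scrollar invariants of curves. In our situation, every such field turns out to contain the field generated by $\tilde M$ (Proposition~\ref{prop:subfields}).

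The resulting estimate keeps track of the cosets of $\tilde M$. Put $G=M/\tilde M$. For $g\in G$ and $I\subseteq G$, define $h^g(t)=\sum_kh^g_kt^k$ and $H_I(k)$ by
\[
  \sum_{m\in C\cap g}t^{\hgt m}=\frac{h^g(t)}{(1-t)^{d+1}},\qquad
  H_I(k)=\sum_{g\in I}(h^g_0+\dots+h^g_k).
\]
Thus $\hs=\sum_gh^g$, and $h^0$ is the $\hs$-polynomial of $\tilde P$. The following theorem is proved in Section~\ref{sec:generic}.

\begin{thm}[Kneser's inequality for cosets]\label{thm:cosets}
Each $h^g$ is a polynomial with nonnegative coefficients, and $h^g(1)=\Vol(\tilde P)$. Let $I,J\subseteq G$ be nonempty. Suppose that every coset in $I$ meets $C$ at height $i$ and every coset in $J$ meets $C$ at height $j$. Then
\[
  H_{I+J}(i+j)\ge\min\bigl(\#(I+J)\cdot\Vol(\tilde P),\ H_I(i)+H_J(j)-1\bigr).
\]
\end{thm}

To deduce Theorem~\ref{thm:main}, let $I$ and $J$ consist of all cosets that meet $C$ at height $i$ and at height $j$, respectively. A coset that meets $C$ at some height also meets it at every larger height. Hence $H_I(i)=H_G(i)$ and $H_J(j)=H_G(j)$.

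Let $g\in I+J$ be the coset of $m_1+m_2$, so that $m_3\in-g$. Stanley reciprocity for $C$ \cite[Theorem 4.3]{BR} splits according to cosets, because the multivariate generating functions have a common denominator with exponents in $\tilde M$. This gives
\[
  \sum_{m\in C^\circ\cap(-g)}t^{\hgt m}=\frac{t^{d+1}h^g(1/t)}{(1-t)^{d+1}},
\]
and so $\deg h^g\ge d+1-\hgt m_3>i+j$. Therefore $H_{I+J}(i+j)<\#(I+J)\cdot\Vol(\tilde P)$, and Theorem~\ref{thm:cosets} yields
\[
  H_G(i+j)\ge H_{I+J}(i+j)\ge H_G(i)+H_G(j)-1 .
\]
Since $\hs_0=1$, this is \eqref{eq:main}. \qed

\smallskip
Taking $I=\{0\}$, $i=1$ and $J=\{g\}$ instead, we get $h^g_k\ge\hs_1$ for every $k$ strictly between the lowest and the highest exponent of $h^g$. This is a quantitative form of the theorem in \cite[Section 4]{NOG} that $h^g$ has no internal zeros.

\subsection{What's next?}

Our constant $c_s$ is very large, and we do not know all balanced inequalities for spanning polytopes of degree $7$. They differ from those for $7$-dimensional polytopes with an interior lattice point, see Example~\ref{ex:seven}. The two inequalities that Stapledon conjectured for the latter class \cite{Stap16} are not settled here. It would also be useful to unite Theorem~\ref{thm:mixed} below with \cite[Theorem 1.17]{Stap16}. The former holds in every codegree, but for $l=1$ it gives $b_0+b_1\le b_2+b_3+b_4$ where the latter has $2b_0$ in place of $b_0$.

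\subsection{Organization of the paper}

Section~\ref{sec:products} collects two tools from linear algebra. Theorems~\ref{thm:cosets}, \ref{thm:boundary} and \ref{thm:balanced} are proved in Sections~\ref{sec:generic}, \ref{sec:boundary} and \ref{sec:balanced}. Our reference for commutative algebra is \cite{BH}.

\section{Products of subspaces}\label{sec:products}

\subsection{Kneser's theorem}

Let $F$ be a field of characteristic $0$, and let $E$ be a reduced commutative $F$-algebra of finite dimension. For subspaces $X,Y\subseteq E$, let $XY$ be the span of all products. The \Defn{stabilizer} of $X$ is the subalgebra $\St(X)=\{z\in E: zX\subseteq X\}$.

The next lemma is due to Hou, Leung and Xiang \cite{HLX} for fields. Versions for algebras appear in \cite{MZ,BL}. We include the standard argument in the form we need.

\begin{lem}\label{lem:kneser}
If $X$ and $Y$ each contain a unit and $\St(XY)=F$, then $\dim XY\ge\dim X+\dim Y-1$.
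\end{lem}

\begin{proof}
If a subspace contains a unit, then its units form a nonempty Zariski open subset, so they are not covered by finitely many proper subspaces. Also, $E$ has finitely many subalgebras, because over an algebraic closure it becomes $\overline F^{\,n}$, whose subalgebras correspond to set partitions.

Fix a unit $u\in X$. Consider the pairs of subspaces $(X',Y')$ with
\[
 1\in X',\quad uY\subseteq Y',\quad X'Y'\subseteq XY,\quad \dim X'+\dim Y'=\dim X+\dim Y .
\]
One such pair is $(u^{-1}X,uY)$. Choose one with $\dim X'$ minimal. For each unit $e\in Y'$, the pair $(X'\cap e^{-1}Y',\,Y'+eX')$ has the same four properties, so $eX'\subseteq Y'$ by minimality. As $Y'$ is spanned by units, $X'\subseteq\St(Y')$. Writing $Z_u=Y'$, we obtain
\[
  uY\subseteq Z_u\subseteq XY,\qquad \dim Z_u+\dim\St(Z_u)\ge\dim X+\dim Y .
\]
By the first paragraph, there is a subalgebra $S$ such that the units $u$ with $\St(Z_u)=S$ span $X$. The corresponding spaces $Z_u$ have sum $XY$. Hence $S\subseteq\St(XY)=F$, and the claim follows.
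\end{proof}

\subsection{Graded free modules}

Let $A$ be a standard graded polynomial ring in $n\ge1$ variables over a field $\kk$, with fraction field $F$. Let $W$ be a finitely generated graded free $A$-module with Hilbert series $(\sum_{k\ge0}w_kt^k)/(1-t)^n$. For $U\subseteq W$, write $FU$ for the $F$-span of $U$ in $W\otimes_AF$.

\begin{lem}\label{lem:free}
We have $FW_{k-1}\subseteq FW_k$ and $\dim_F FW_k=w_0+\dots+w_k$. If $U\subseteq W_k$ is a $\kk$-subspace with $FU=FW_k$, then $W_k=U+A_1W_{k-1}$.
\end{lem}

\begin{proof}
A homogeneous basis of $W$ has $w_k$ elements of degree $k$, and its elements of degree at most $k$ form an $F$-basis of $FW_k$. Taking coordinates at the basis elements of degree $k$ defines a map $W_k\to\kk^{w_k}$ with kernel $A_1W_{k-1}$. If $FU=FW_k$, then the image of $U$ spans $F^{w_k}$, so it equals $\kk^{w_k}$.
\end{proof}

\section{Generic Noether normalizations of Ehrhart rings}\label{sec:generic}

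This section contains the proof of Theorem~\ref{thm:cosets}. Let $V$ be the set of lattice points of height one in $C$. Choose indeterminates $u_{nv}$ for $0\le n\le d$ and $v\in V$, and put $\kk=\CC(u)$. The \Defn{Ehrhart ring} $R=\kk[C\cap M]$ has the monomial basis $\chi^m$, $m\in C\cap M$, and is graded by height. It is finite over $\kk[R_1]$, so the generic linear forms
\[
  \theta_n=\sum_{v\in V}u_{nv}\chi^v\qquad(0\le n\le d)
\]
are a system of parameters. By Hochster's theorem \cite[Theorem 6.3.5]{BH}, $R$ is Cohen--Macaulay, so it is free over $A=\kk[\theta_0,\dots,\theta_d]$. Let $F$ be the fraction field of $A$. Then $K=R\otimes_AF$ is the fraction field of $R$.

Sorting monomials by cosets gives $R=\bigoplus_{g\in G}R^g$. Since $A\subseteq R^0$, each $R^g$ is a graded free $A$-module, and $h^g$ counts its basis elements by degree. Accordingly, $K=\bigoplus_gK^g$ with $K^g=FR^g$. Here $K^0$ is the field $\kk(\chi^v:v\in V)$, and $K^g=\chi^mK^0$ for any $m\in g$. Hence $h^g(1)=\dim_FK^0=\Vol(\tilde P)$, which proves the first assertion of Theorem~\ref{thm:cosets}.

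The following proposition takes the place of uniform position. Its proof is an algebraic form of the classical argument with the incidence variety of pairs of points, cf.~\cite{Har}.

\begin{prop}\label{prop:subfields}
Every field $S$ with $F\subsetneq S\subseteq K$ contains $K^0$.
\end{prop}

\begin{proof}
Put $\varepsilon_v=\chi^v\otimes1-1\otimes\chi^v$ for $v\in V$. The fields $K$ and $F$ are the fraction fields of $\CC[u][M]$ and $\CC[u][\theta]$. So $K\otimes_FK$ is a localization of
\[
  Q=\CC[u][M]\otimes_{\CC[u][\theta]}\CC[u][M]
   =\CC[u][M\oplus M]\Big/\Bigl\langle\,\sum_{w\in V}u_{nw}\varepsilon_w:0\le n\le d\Bigr\rangle .
\]
Once $\varepsilon_v$ is inverted, the relations can be solved for $u_{0v},\dots,u_{dv}$. Thus $Q[\varepsilon_v^{-1}]$ is a polynomial ring over the domain $\CC[M\oplus M][\varepsilon_v^{-1}]$. Its localization $L=(K\otimes_FK)[\varepsilon_v^{-1}]$ is Artinian, so it is a field or zero.

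Suppose that $\chi=\chi^v\notin S$ for some $v\in V$. Then $\varepsilon_v\ne0$ in $K\otimes_SK$. This ring is reduced by separability, so $L'=(K\otimes_SK)[\varepsilon_v^{-1}]$ is nonzero, and the natural map $L\to L'$ is injective. Choose $z\in S\setminus F$. The element $z\otimes1-1\otimes z$ vanishes in $L'$, and hence in $L$. Since $K\otimes_FK$ is reduced, it follows that
\[
  0=(z\otimes1-1\otimes z)\,\varepsilon_v=z\chi\otimes1-z\otimes\chi-\chi\otimes z+1\otimes z\chi
\]
in $K\otimes_FK$. But $1,z\in S$ are independent over $F$, and $1,\chi$ are independent over $S$. So $1,z,\chi,z\chi$ are independent over $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
Put $X=\bigoplus_{g\in I}FR^g_i$ and $Y=\bigoplus_{g\in J}FR^g_j$. By Lemma~\ref{lem:free}, these nonzero subspaces of $K$ have dimensions $H_I(i)$ and $H_J(j)$, and $XY$ lies in the space $\bigoplus_{g\in I+J}FR^g_{i+j}$ of dimension $H_{I+J}(i+j)$. It suffices to show that
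\begin{equation}\label{eq:product}
  \dim_FXY\ge\min\bigl(\#(I+J)\cdot\Vol(\tilde P),\ \dim_FX+\dim_FY-1\bigr).
\end{equation}
If $\St(XY)=F$, this follows from Lemma~\ref{lem:kneser}. Otherwise the field $\St(XY)$ contains $K^0$ by Proposition~\ref{prop:subfields}. For each $g\in I+J$, the space $XY$ contains a monomial $\chi^m$ with $m\in g$, so it contains $K^g=\chi^mK^0$. This gives \eqref{eq:product} again.
\end{proof}

\section{Inequalities for the boundary of a lattice polytope}\label{sec:boundary}

In this section we prove a more general form of Theorem~\ref{thm:boundary}.

\subsection{Statement of the result}

Write $a_{\le k}$ and $b_{\le k}$ for the partial sums of the coefficients of $a(t)$ and $b(t)$. They are zero for $k<0$.

\begin{thm}\label{thm:mixed}
Let $P$ be a lattice polytope of dimension $d$ and codegree $l$. For $i,j\in\NN$ and $p,q\in\ZZ$, put $k=\max(i+j,\,p+q+l)$ and $r=\max(i+q,\,j+p,\,p+q+l)$. If $k<d$, then
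\[
  a_{\le k}+b_{\le r}\ge(a_{\le i}+b_{\le p})+(a_{\le j}+b_{\le q})-1 .
\]
\end{thm}

The first assertion of Theorem~\ref{thm:boundary} is the case $p=q=-d-l$. By \eqref{eq:ab}, the second is the case $p=i-l$, $q=j-l$.

\subsection{Piecewise polynomial functions}

Fix a lattice point $x\in C^\circ$ of height $l$. It is primitive, since its height is minimal. Fix also a lattice triangulation $\Delta$ of the boundary of $\{1\}\times P$. This is a simplicial $(d-1)$-sphere. Let $\RR[\Delta]$ be its Stanley--Reisner ring, with a variable $y_v$ for each vertex $v$.

The faces of $\Delta$ project to a complete simplicial fan in $\RR^{d+1}/\RR x\cong\RR^d$. So if two facets share a ridge, their remaining vertices project to opposite sides of the hyperplane spanned by that ridge. Perturb the projected vertices to vectors $\bar v\in\RR^d$ so that this remains true and any $d$ of the vectors are linearly independent. Then distinct ridges $\rho$ span distinct hyperplanes $\Pi_\rho$.

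In this section, $A\subseteq\RR[\Delta]$ denotes the subalgebra generated by the $d$ coordinates of $\sum_vy_v\bar v$, and $F$ denotes its fraction field. For each facet $\sigma$, restriction maps $A$ isomorphically onto $\RR[y_v:v\in\sigma]$. We may therefore view $A$ as the ring of polynomial functions on $\RR^d$, and $f\in\RR[\Delta]$ as a tuple $(f_\sigma)\in\prod_\sigma A$. The linear forms $(y_v)_\sigma$ with $v\in\sigma$ are the basis dual to $(\bar v)_{v\in\sigma}$. If $\sigma\cap\sigma'$ is a ridge $\rho$, then $f_\sigma$ and $f_{\sigma'}$ agree on $\Pi_\rho$. The embedding shows that $\RR[\Delta]$ is finite over $A$. Since $\prod_{v\in\sigma}y_v$ is nonzero only at $\sigma$, we also have $\RR[\Delta]\otimes_AF=\prod_\sigma F$.

\begin{lem}\label{lem:idempotent}
For $k<d$, the space $F\,\RR[\Delta]_k$ contains no idempotent other than $0$ and $1$.
\end{lem}

\begin{proof}
We use Brion's integration map \cite{Bri}, the $F$-linear form on $\prod_\sigma F$ given by
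\[
  \varphi(f)=\sum_\sigma\frac{f_\sigma}{d_\sigma\prod_{v\in\sigma}(y_v)_\sigma},\qquad d_\sigma=|\det(\bar v:v\in\sigma)| .
\]
Suppose that all $f_\sigma$ are polynomials. Then $\varphi(f)$ has at most simple poles along the hyperplanes $\Pi_\rho$, and no other poles. Only the two facets $\sigma=\rho\cup\{v\}$ and $\sigma'=\rho\cup\{v'\}$ contribute to the pole along $\Pi_\rho$. As $\bar v$ and $\bar v'$ lie on opposite sides, Cramer's rule gives $d_\sigma(y_v)_\sigma=-d_{\sigma'}(y_{v'})_{\sigma'}$. The other factors of the two denominators agree on $\Pi_\rho$. Hence $\varphi(f)$ has a pole along $\Pi_\rho$ exactly when $f_\sigma$ and $f_{\sigma'}$ differ on $\Pi_\rho$.

For $f\in\RR[\Delta]_k$, it follows that $\varphi(f)$ is a homogeneous polynomial of degree $k-d<0$. So $\varphi$ vanishes on $F\,\RR[\Delta]_k$. On the other hand, any two facets of $\Delta$ are joined by a chain of adjacent facets. An idempotent $e\ne0,1$ therefore takes the values $0$ and $1$ on two adjacent facets. Then $\varphi(e)$ has a pole, so it is nonzero.
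\end{proof}

\subsection{A ring of fractional monomials}

Every $m\in M$ has a unique expression
\[
  m=\mu(m)\,x+\sum_v\alpha_v(m)\,v,
\]
where $\alpha(m)=(\alpha_v(m))_v$ is nonnegative and supported on a face of $\Delta$. Let $N$ be a common denominator of all $\alpha_v(m)$. Put
\[
  D=\{m\in M:0\le\mu(m)<1\}=(M\cap C)\setminus(x+C).
\]
Counted by height, $D$ has the generating function $(1-t^l)\hs(t)/(1-t)^{d+1}$. The points with $\mu=0$ are the lattice points of $\partial C$ and contribute $a(t)/(1-t)^d$. By \eqref{eq:ab}, the others contribute $t^lb(t)/(1-t)^d$.

Consider the Stanley--Reisner ring of $\Delta$ in the variables $y_v^{1/N}$, and let $T$ be the span of the monomials $[m]=y^{\alpha(m)}$ with $m\in D$. These are distinct because $x$ is primitive. The product $[m][m']$ is zero unless the two supports lie in a common face, and in that case
\begin{equation}\label{eq:mult}
  [m][m']=\begin{cases}[m+m']&\text{if }\mu(m)+\mu(m')<1,\\ [m+m'-x]&\text{otherwise.}\end{cases}
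\end{equation}
So $T$ is a reduced ring containing $\RR[\Delta]$. It is a deformed group ring of $M/\ZZ x$ in the sense of Borisov, Chen and Smith \cite{BCS}.

Reducing exponents modulo $\ZZ$ gives a grading $T=\bigoplus_{\gamma\in\Gamma}T^\gamma$ by the group $\Gamma=\prod_v\frac1N\ZZ/\ZZ$, with $T^0=\RR[\Delta]$. Suppose that $[m]\in T^\gamma$, and put $w=m-\sum_v\lfloor\alpha_v(m)\rfloor v\in D$. The monomials of $T^\gamma$ are then the $[w+\sum_vn_vv]$ with $n_v\in\NN$, where the supports of $\gamma$ and $(n_v)$ lie in a common face. In particular, $\mu$ is constant on them. Graded by height, the $\RR[\Delta]$-module $T^\gamma$ is a shifted copy of the Stanley--Reisner ring of the closed star of the support of $\gamma$. That ring is Cohen--Macaulay of dimension $d$ by Reisner's criterion \cite[Corollary 5.3.9]{BH}. Hence $T^\gamma$ is a graded free $A$-module.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
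The $F$-algebra $E=T\otimes_AF$ is reduced, finite-dimensional and $\Gamma$-graded. Let $\cA_n$ be the $F$-span of the $[m]$ with $\mu(m)=0$ and $\hgt m\le n$. Let $\cB_n$ be the $F$-span of the $[m]$ with $\mu(m)>0$ and $\hgt m\le n+l$. By Lemma~\ref{lem:free}, $\dim\cA_n=a_{\le n}$ and $\dim\cB_n=b_{\le n}$. By \eqref{eq:mult},
\[
  \cA_n\cA_{n'}\subseteq\cA_{n+n'},\qquad \cA_n\cB_{n'}\subseteq\cB_{n+n'},\qquad
  \cB_n\cB_{n'}\subseteq\cA_{n+n'+l}\oplus\cB_{n+n'+l}.
\]
Put $X=\cA_i\oplus\cB_p$ and $Y=\cA_j\oplus\cB_q$. Both contain $1$, and $XY\subseteq\cA_k\oplus\cB_r$. By Lemma~\ref{lem:kneser}, it remains to show that $S=\St(XY)$ equals $F$.

Since $XY$ is $\Gamma$-graded, so is $S$. Since $1\in XY$, we have $S\subseteq XY$, and thus $S^0\subseteq F\,\RR[\Delta]_k$. Every subalgebra of $\prod_\sigma F$ is spanned by its idempotents, so $S^0=F$ by Lemma~\ref{lem:idempotent}.

Suppose that $0\ne z\in S^\gamma$ with $\gamma\ne0$. Then $z^N$ is a nonzero element of $S^0=F$, so $z$ is a unit. No vertex of a sphere lies in all facets, so some facet $\sigma$ does not contain the support of $\gamma$. The nonzero element $\prod_{v\in\sigma}y_v$ then annihilates $z$, a contradiction.
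\end{proof}

\section{Balanced inequalities for spanning polytopes}\label{sec:balanced}

In this section we prove Theorem~\ref{thm:balanced}. Note that a spanning polytope of positive degree has $\hs_1\ge1$, since $\hs_1=0$ would make it a unimodular simplex.

\subsection{Circuits and degree at most six}\label{sec:circuits}

Let $\kappa\in\ZZ_{>0}^p$ and $\nu\in\ZZ_{>0}^q$ have the same sum, and suppose that $(\kappa,-\nu)$ is primitive. Take the lattice $\ZZ^{p+q}/\ZZ(\kappa,-\nu)$, with the coordinate sum as height. The convex hull $P(\kappa;\nu)$ of the images of the unit vectors is a spanning polytope of dimension $p+q-2$.

\begin{lem}\label{lem:circuit}
For $\xi\in[0,1)$, put $L(\xi)=\sum_i\{\kappa_i\xi\}+\sum_j\{-\nu_j\xi\}$, where braces denote fractional parts, and let $n(\xi)$ be the number of $i$ with $\kappa_i\xi\in\ZZ$. The $\hs$-polynomial of $P(\kappa;\nu)$ is
\[
  \sum_{\xi:\ n(\xi)\ge1}t^{L(\xi)}\bigl(1+t+\dots+t^{n(\xi)-1}\bigr).
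\]
\end{lem}

\begin{proof}
Each point of the cone has a unique representative $(\alpha,\beta)\in\RR_{\ge0}^p\times\RR_{\ge0}^q$ with $\min_i\alpha_i=0$. It is a lattice point if and only if $(\alpha,\beta)\equiv\xi(\kappa,-\nu)$ modulo $\ZZ^{p+q}$ for some $\xi\in[0,1)$, which is then unique. The points belonging to $\xi$ have the generating function $t^{L(\xi)}(1-t^{n(\xi)})/(1-t)^{p+q}$.
\end{proof}

Let $e_0,\dots,e_s$ be the unit vectors of $\RR^{s+1}$ and let $\one$ be their sum. We write $1^n$ for $n$ entries equal to $1$. Lemma~\ref{lem:circuit} gives the following spanning polytopes of degree $s$.
\[
\begin{array}{c|c|c|c}
 &\kappa&\nu&\hs-\one\\ \hline
 s\ge1&(s,1^s)&(2s)&e_1+\dots+e_{s-1}\\
 s/2\le k\le s&(2,1^s)&(1^{2k-s},\,2s+2-2k)&e_k\\
 s=5&(2,2,1^4)&(8)&e_2+e_3\\
 s=5,6&(3,1^s)&(s+3)&e_2+e_4\\
 s=6&(4,1^6)&(10)&e_2+e_3+e_5
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:balanced}\textup{(1)}]
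The linear form of a valid balanced inequality vanishes on $\one$ and is nonnegative on the last column of the table. By Farkas' lemma, it suffices to show that every $h\in\RR^{s+1}$ satisfying the listed inequalities is, modulo $\RR\one$, a nonnegative combination of the vectors in that column.

Subtract $h_0\one+(h_1-h_0)(e_1+\dots+e_{s-1})+(h_s-h_0)e_s$. This changes no $\delta_{ij}$ with $i+j<s$, so we may assume that $h_0=h_1=h_s=0$. Then $h\ge0$ by the case $i=1$ of \eqref{eq:main}. If $s\le4$, all remaining $e_k$ occur in the table.

If $s=5$ or $s=6$, then $h_2\le h_3+h_4$, and for $s=6$ also $h_2\le h_4+h_5$. Subtracting $\min(h_2,h_4)(e_2+e_4)$ preserves these inequalities. If $h_2$ is still positive, then $h_4=0$. In that case subtract $h_2(e_2+e_3)$ for $s=5$, or $h_2(e_2+e_3+e_5)$ for $s=6$. What is left is a nonnegative combination of the $e_k$ with $k\ge3$.
\end{proof}

\begin{ex}\label{ex:seven}
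The spanning polytope $P(6,1^6;2,5,5)$ has dimension $8$, degree $7$, and $\hs$-vector $(1,1,2,2,2,1,2,1)$. It violates the inequality $2\hs_1+3\hs_2+\hs_3\le\hs_4+3\hs_5+2\hs_6$, which is proved in \cite{Stap16} for $d=s=7$.
\end{ex}

\subsection{A case of equality}

\begin{prop}\label{prop:rigid}
Let $P$ be spanning of degree $s\ge7$ with $\hs_s=1$. If $\delta_{ij}=0$ for all $i,j\ge2$ with $i+j<s$, then $\hs_1=\hs_2=\dots=\hs_{s-1}$.
\end{prop}

\begin{proof}
Put $f(k)=\hs_1+\dots+\hs_k$. The hypothesis says that $f(i+j)=f(i)+f(j)$ for $i,j\ge2$ with $i+j<s$. In particular $3f(2)=f(6)=2f(3)$. Hence $f(k)=ck$ for $2\le k<s$, where $c=\hs_3\ge\hs_1\ge1$. With $n=c-\hs_1\ge0$, we get
\[
  \hs=(1,\,c-n,\,c+n,\,c,\dots,c,\,1),\qquad b(t)=n(t+t^{s-2}).
\]
Suppose that $n>0$. We use the notation of Section~\ref{sec:generic}.

\emph{Step 1: $R$ is generated in degrees at most $3$.} For $4\le k\le s$, inequality \eqref{eq:product} gives
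\[
  \dim_F(FR_2)(FR_{k-2})\ge\min(\Vol(P),\,1+ck)=\dim_FFR_k .
\]
So $R_k=R_2R_{k-2}+A_1R_{k-1}$ by Lemma~\ref{lem:free}. For $k>s$ we have $R_k=A_1R_{k-1}$.

\emph{Step 2: a submodule and its dual.} Let $x\in C^\circ$ be the lattice point of height $l$. Let $\Omega\subseteq K$ be the $\kk$-span of the $\chi^m$ with $m+x\in C^\circ\cap M$. It contains $R$, and up to a shift it is the canonical module of $R$ \cite[Theorem 6.3.5]{BH}. By the count of $D$ in Section~\ref{sec:boundary}, $B=\Omega/R$ has Hilbert series $b(t)/(1-t)^d$. Since $R$ and $\Omega$ have depth $d+1$, the module $B$ is Cohen--Macaulay of dimension $d$.

Let $A'\subseteq R$ be generated by $d$ linear forms that are a system of parameters for $B$. Then $B$ is free over $A'$, with $n$ basis elements in degree $1$ and $n$ in degree $s-2$. The $A'$-module $B'=A'B_1$ agrees with $B$ in degrees at most $s-3$, and $s-3\ge4$. Thus $R_kB_1\subseteq B'$ for $k\le3$. By Step 1, $B'$ is an $R$-submodule of $B$.

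Applying $\Hom_R(-,\Omega)$ to $0\to R\to\Omega\to B\to0$ shows that $\Ext^1_R(B,\Omega)\cong B$. By graded local duality \cite[Section 3.6]{BH}, both $\Ext^1_R(B,\Omega)$ and $\Hom_{A'}(B,A')$ are shifts of the graded dual of $H^d_{R_+}(B)$. So $B\cong\Hom_{A'}(B,A')$ as graded $R$-modules, up to a shift. This isomorphism identifies the $A'$-spans of the components of lowest degree, which are $B'$ and $\Hom_{A'}(B/B',A')$. As $B/B'$ is free over $A'$, it follows that $B'$ and $B/B'$ have the same annihilator in $R$.

\emph{Step 3: localization at the facets.} Let $\lambda$ be the primitive inner normal of a facet of $C$, and let $\pp\subseteq R$ be the corresponding monomial prime. Then $R_\pp$ is a discrete valuation ring in which $\chi^m$ has value $\lambda(m)$, and $\Omega_\pp$ consists of the elements of value at least $1-\lambda(x)$. Thus $B_\pp$ is cyclic of length $\lambda(x)-1$. The modules $B'_\pp$ and $(B/B')_\pp$ are cyclic with the same annihilator, so each has length $(\lambda(x)-1)/2$.

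A monomial $\chi^z\in\Omega_1$ generates a submodule of $B'_\pp$ of length $\max(0,-\lambda(z))$. Therefore $\lambda(2z+x)\ge1$. This holds for every facet, so $\chi^{2z}\in\Omega_2$.

Now choose $\lambda$ and $\chi^z\in\Omega_1$ with $\lambda(z)$ as small as possible. Since $B_1\ne0$, we have $\lambda(z)<0$. From $B_2=B'_2$ we get $\Omega_2=R_2+R_1\Omega_1$, so every monomial $\chi^m\in\Omega_2$ satisfies $\lambda(m)\ge\lambda(z)$. This fails for $m=2z$. Hence $n=0$.
\end{proof}

\subsection{Degree at least seven}

Haase, Nill and Payne \cite[Theorem 4.1]{HNP} bound $\Vol(P)$ by a polynomial in $\hs_s$ that depends only on $s$. A small change to their argument makes the bound linear.

\begin{lem}\label{lem:volume}
For each $s\ge1$ there is a constant $v_s$ such that $\Vol(P)\le v_s\hs_s$ for all lattice polytopes $P$ of degree $s$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.2]{HNP}, $P$ is a Cayley sum of lattice polytopes $P_0,\dots,P_k\subseteq\RR^q$, with $k\ge0$, $d=q+k$ and $q\le(s^2+19s-4)/2$. That is, $P$ projects onto a unimodular $k$-simplex, and the fiber over the point with barycentric coordinates $\xi$ is $\sum_i\xi_iP_i$. We have $q\ge1$ since $s\ge1$.

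An interior lattice point of $lP$ lies in the interior of a fiber $Q=\sum_in_iP_i$ of $lP$, with integers $n_i\ge1$. Every interior lattice point of $Q$ is interior to $lP$, so $Q$ has at least one and at most $\hs_s$ of them. By Pikhurko's theorem \cite{Pik}, a $q$-dimensional lattice polytope with $n\ge1$ interior lattice points has Euclidean volume at most $(8q)^q15^{q2^{2q+1}}n$. It is therefore enough to show that $\Vol(P)\le q!\vol(Q)$.

By Minkowski's theorem on mixed volumes, $\vol(\sum_i\xi_iP_i)=\sum_{|\beta|=q}c_\beta\xi^\beta$ for $\xi\ge0$, with all $c_\beta\ge0$. The integral of $\xi^\beta$ over the unimodular simplex is $\beta_0!\cdots\beta_k!/d!$. Hence
\[
  \Vol(P)=\sum_\beta\beta_0!\cdots\beta_k!\,c_\beta\le q!\sum_\beta c_\beta\le q!\vol(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}\textup{(2)}]
Let $\Phi$ be the expression in parentheses in \eqref{eq:new}. It is a sum of nonnegative integers. If $\Phi=0$, then $\hs_2=\hs_1$ by Proposition~\ref{prop:rigid}. If $\Phi\ge1$, then Lemma~\ref{lem:volume} gives
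\[
  \hs_2-\hs_1\le\Vol(P)\le v_s\hs_s\le v_s(\Phi+1)\le2v_s\Phi .
\]
So \eqref{eq:new} holds with $c_s=2v_s$. The vector $(1,1,3,2,\dots,2,1)\in\RR^{s+1}$ satisfies all inequalities listed in (1). It has $\Phi=0$ and $\hs_2-\hs_1=2$, so it violates \eqref{eq:new}.
\end{proof}

\end{document}
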